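# The sharp mass threshold for uniqueness and orbital stability of ground states of a Sobolev critical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the focusing Schrödinger equation with a mass-subcritical and a Sobolev critical power in dimension $N\ge3$. Jeanjean, Jendrej, Le and Visciglia proved that the set of ground states of mass $c$ is orbitally stable for $c$ below an explicit constant $c_0$. We find the sharp threshold $c^*>c_0$. For every $c\le c^*$ the ground state is unique up to phase and translation. It is orbitally stable, with a linear estimate, if $c<c^*$, and unstable if $c=c^*$. There are exactly two, one or no positive solutions of mass $c$ according as $c<c^*$, $c=c^*$ or $c>c^*$.

## 1. Introduction

Let $N\ge3$, $\mu>0$, $2<q<2+4/N$, $p=2N/(N-2)$ and $\alpha=N(q-2)/2\in(0,2)$. We study
$$i\partial_tv+\Delta v+\mu|v|^{q-2}v+|v|^{p-2}v=0\tag{1.1}$$
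in $H^1=H^1(\mathbb R^N,\mathbb C)$. Put
$$E(v)=\tfrac12\|\nabla v\|_2^2-\tfrac\mu q\|v\|_q^q-\tfrac1p\|v\|_p^p,\qquad S(c)=\{v\in H^1:\|v\|_2^2=c\}.$$
The critical points of $E$ on $S(c)$ are the functions $v\in S(c)$ that solve
$$-\Delta v+\omega v=\mu|v|^{q-2}v+|v|^{p-2}v\tag{1.2}$$
for some $\omega\in\mathbb R$. A *ground state* of mass $c$ is one of least energy among all these complex-valued solutions.

### Known results

Let $\mathcal S$ and $C_{N,q}$ be the best constants in $\mathcal S\|v\|_p^2\le\|\nabla v\|_2^2$ and $\|v\|_q^q\le C_{N,q}^q\|\nabla v\|_2^\alpha\|v\|_2^{q-\alpha}$. Define $c_0$ by
$$\max_{\varrho>0}\Big(\tfrac12-\tfrac\mu qC_{N,q}^q\,c_0^{(q-\alpha)/2}\varrho^{(\alpha-2)/2}-\tfrac1p\mathcal S^{-p/2}\varrho^{(p-2)/2}\Big)=0.\tag{1.3}$$

Soave [S] constructed ground states of small mass. Jeanjean, Jendrej, Le and Visciglia [JJLV] proved that for $c<c_0$ the ground states are local minimizers and form an orbitally stable set. Li [Li] included the endpoint $c=c_0$.

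A second positive solution of small mass was found by Jeanjean and Le [JL] and by Wei and Wu [WW1]. Liu and Wu [LW] extended the existence theory using the extremal parameter at which the Pohozaev manifold degenerates. Wei and Wu [WW2] showed that no positive solution has large mass. They also showed that uniqueness at fixed $\omega$ fails for $N=3$.

Exact counts at fixed mass are known for other double powers. Song and Zou [SZ] treat two focusing powers that are both at most mass-critical. Luo [Lu] treats powers of opposite signs in $\mathbb R^3$, in several ranges of exponents. Neither covers (1.2).

### The result

**Theorem.** *Let $N\ge3$, $2<q<2+4/N$ and $\mu>0$. There are $c^*\in(0,\infty)$ and positive radial functions $Q_c\in S(c)$, $0<c\le c^*$, with the following properties. Write $\mathcal O_c=\{e^{i\vartheta}Q_c(\cdot-y):\vartheta\in\mathbb R,\ y\in\mathbb R^N\}$.*

**(a)** *For $0<c\le c^*$, the set of ground states of mass $c$ is $\mathcal O_c$.*

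**(b)** *For $0<c<c^*$ there are $\delta,K>0$ such that, if $\operatorname{dist}_{H^1}(v(0),\mathcal O_c)<\delta$, the solution of (1.1) is global and*
$$\sup_{t\in\mathbb R}\operatorname{dist}_{H^1}(v(t),\mathcal O_c)\le K\operatorname{dist}_{H^1}(v(0),\mathcal O_c).$$

**(c)** *The set $\mathcal O_{c^*}$ is not orbitally stable.*

**(d)** *Up to translation, (1.2) has exactly two positive solutions of mass $c$ if $c<c^*$, exactly one if $c=c^*$, and none if $c>c^*$.*

**(e)** *The set of local minimizers of $E$ on $S(c)$ is $\mathcal O_c$ if $c<c^*$, and is empty if $c\ge c^*$.*

**(f)** *The number $K_0=(2/\alpha)^{2/(2-\alpha)}(1-2/N)^{(N-2)/2}$ satisfies*
$$1<K_0<(c^*/c_0)^{(q-\alpha)/(2-\alpha)}<2K_0.$$

Thus stability of a set of unknown structure for $c\le c_0$ is improved to stability of a single standing wave on the maximal interval $(0,c^*)$. By (f), $c^*>c_0$ always, and $c^*/c_0\to\infty$ as $q\downarrow2$. The interval also extends strictly past the mass at which the Pohozaev manifold degenerates (Remark 6.1). To my knowledge all parts are new, except that for very small $c$ parts (a) and (b) follow by perturbation from the pure power case. Nothing is claimed about sign-changing solutions of mass $c>c^*$.

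### Method and credits

There are three main steps.

1. The Brascamp–Lieb inequality in the variable $\log|x|$ shows that all positive solutions lie on one curve, parametrized by the $L^p$ norm.
2. A third variation of the energy shows that every critical point of the mass on this curve is a strict maximum.
3. A reverse Sobolev inequality shows that solutions with nonconstant phase have higher energy.

Lemma 2.2(i) and the upper bound in Lemma 2.2(ii) appear for subcritical powers in [SZ], which also uses a comparison with the Aubin–Talenti function. The substitution (4.3) is used in [Lu] for the second variation. Solitons are described as optimizers of a one-parameter family of inequalities in [KOPV]. Continuation to Kwong's theorem follows the strategy of [FL]. Section 6 uses the method of [W, GSS], and Section 7 adapts that of [CP, O] to an energy that need not be $C^3$.

## 2. Estimates for positive solutions

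The scaling $v\mapsto\lambda^{(N-2)/2}v(\lambda^2t,\lambda x)$ reduces the theorem to $\mu=1$, which we assume. Set
$$a=q-2,\quad b=p-2,\quad m=N-2,\quad\kappa=1-\alpha/q,\quad f(v)=|v|^av+|v|^bv.$$
Then $a<4/3$ and $a<b=4/m\le4$. We write $\langle\cdot,\cdot\rangle$ for the real $L^2$ pairing, and
$$A=\|\nabla v\|_2^2,\quad B=\|v\|_q^q,\quad C=\|v\|_p^p,\quad M=\|v\|_2^2,\quad k(v)=\|v\|_p^b=C^{2/N}.$$

Nonzero $H^1$ solutions of (1.2) are classical. The Nehari and Pohozaev identities give
$$A=(1-\kappa)B+C,\qquad\omega M=\kappa B,\tag{2.1}$$
so $\omega>0$. After a translation, a positive solution $u$ is smooth and radial with $u'<0$ for $r=|x|>0$ [GNN]. It has the standard asymptotics $-u'/u\to\sqrt\omega$ at infinity.

In Sections 2–4, $t=\log r$ and a dot denotes $d/dt$. For a positive radial solution $u$ put
$$z=-\dot u/u,\quad\theta=\dot z/z,\quad\rho=r^mu^2,\quad V=u^a+u^b,\quad W=au^a+bu^b.$$
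The equation and its derivative become
$$\dot z=z^2-mz+r^2(V-\omega),\tag{2.2}$$
$$\ddot z=(2z-m+2)\dot z+2mz-2z^2-r^2Wz.\tag{2.3}$$

Call a smooth function on $\mathbb R^N$ *tame* if it and all its derivatives grow at most polynomially. By (2.2), $\log u$ is tame. Boundary terms involving $\rho$ and tame functions vanish, because $\rho=O(r^m)$ at the origin and $\rho$ decays exponentially in $r$.

**Lemma 2.1.** *Let $\Phi\in C^1(\mathbb R)$ vanish at $\pm\infty$. Suppose that on each open interval where $\Phi>0$, the derivative $\dot\Phi$ is a positive function times a nondecreasing function. Then $\Phi\le0$.*

*Proof.* On a component of $\{\Phi>0\}$, $\dot\Phi$ would be positive at some point and negative at a later point. ∎

**Lemma 2.2.** *Every positive radial solution satisfies*

(i) $\dot z>r^2\big(\frac aqu^a+\frac bpu^b\big)$;

(ii) $2-2z/m<\theta\le2$;

(iii) $k(u)<\mathcal S$.

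*Proof.* (i) By (2.2), $\rho$ times the difference of the two sides is the Pohozaev function
$$\Pi=r^N\big(u'^2+\tfrac2qu^q+\tfrac2pu^p-\omega u^2\big)+mr^{N-1}uu'.$$
It vanishes at $r=0$ and $r=\infty$, and $\Pi'=2r^{N-1}u^2(\kappa u^a-\omega)$. Since $u$ is strictly decreasing, $\Pi>0$.

(ii) Let $y=z/r^2$. By (2.3),
$$(r^Nu^2\dot y)^{\displaystyle\cdot}=r^{N+2}u^2y\,(2y-W).$$
Where $\dot y>0$, the factor $2y-W$ increases. Lemma 2.1 gives $\dot y\le0$, that is, $\theta\le2$.

Next let $Z=\dot z-2z+2z^2/m$. By (2.3) and (i), $\dot Z+mZ=z(p\dot z-r^2W)>0$. So $r^mZ$ increases from $0$, and $Z>0$.

(iii) Let $w=r^{m/2}u$, so that $\dot w=(m/2-z)w$. Let $t_0$ be the point where $z=m/2$. By (i), $\dot z>\frac bpw^b$, so $(m/2-z)^2+\frac2pw^b$ decreases for $t<t_0$. Hence $w(t_0)^b<Nm/4$.

By (ii), the function $y=2z/m-1$ satisfies $\dot y>1-y^2$, so $|y|\ge|\tanh(t-t_0)|$. Therefore $w\le w(t_0)\cosh^{-m/2}(t-t_0)$. With $r_0=e^{t_0}$ this gives
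$$u(r)<(Nm)^{m/4}\Big(\frac{r_0}{r_0^2+r^2}\Big)^{m/2}.$$
The right side is an Aubin–Talenti solution, whose $p$-th power has integral $\mathcal S^{N/2}$. ∎

Let $L=-\Delta+\omega-f'(u)$, acting on real functions. Its essential spectrum is $[\omega,\infty)$, and
$$Lu=-Wu,\qquad L(x\cdot\nabla u)=2(V-\omega)u,\tag{2.4}$$
$$\langle L(u\xi),u\eta\rangle=\int u^2(\nabla\xi\cdot\nabla\eta-W\xi\eta)\,dx.\tag{2.5}$$
In particular $\langle Lu,u\rangle<0$. Let $H^1_{\rm rad}$ denote the real radial functions in $H^1$.

**Lemma 2.3.** *If $\varphi\in H^1_{\rm rad}$ is not a multiple of $u$, then*
$$\langle L\varphi,\varphi\rangle+\frac aB\langle u^{q-1},\varphi\rangle^2+\frac bC\langle u^{p-1},\varphi\rangle^2>0.\tag{2.6}$$

*Proof.* The Brascamp–Lieb inequality [BL, Theorem 4.1] states that a probability measure $e^{-\Psi}dt$ on $\mathbb R$ with $\ddot\Psi>0$ satisfies $\operatorname{Var}\xi\le\int\dot\xi^2\,\ddot\Psi^{-1}e^{-\Psi}dt$.

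Apply it to $\xi=\varphi/u$ and the measure proportional to $r^Nu^s\,dt$, where $s\in\{q,p\}$. Here $\ddot\Psi=s\dot z>0$, so
$$\int u^s\xi^2dx-\frac{(\int u^s\xi\,dx)^2}{\int u^sdx}\le\int\frac{r^2u^s}{s\dot z}|\nabla\xi|^2dx.$$
Multiply by $s-2$ and add the two inequalities. By Lemma 2.2(i), the resulting right side is strictly less than $\int u^2|\nabla\xi|^2$. Now use (2.5). ∎

**Lemma 2.4.** *Let $\varphi\in H^1_{\rm rad}$ and $\nu\in\mathbb R$ satisfy $L\varphi=-\nu u$. If $\langle u^{p-1},\varphi\rangle=0$, then $\varphi=0$ and $\nu=0$. If $\langle u^{p-1},\varphi\rangle>0$, the following hold.*

(i) *If $\nu>0$, then $L$ is positive definite on a hyperplane of $H^1_{\rm rad}$. In particular it is not nonpositive on any two-dimensional subspace of $H^1_{\rm rad}$.*

(ii) *If $\nu<0$, then $L$ is negative definite on a two-dimensional subspace.*

(iii) *If $\langle u,\varphi\rangle\ge0$, then $\nu>0$.*

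*Proof.* Put $\chi=2\omega\varphi-\nu(x\cdot\nabla u+\frac m2u)$ and $e=q\kappa\nu$. By (2.4), $L\chi=-eu^{q-1}$. In particular $\chi$ is not a nonzero multiple of $u$. Let
$$x_1=\langle u^{q-1},\chi\rangle/B,\qquad x_2=\langle u^{p-1},\chi\rangle/C=2\omega\langle u^{p-1},\varphi\rangle/C.$$
Pairing the equation for $\chi$ with $u$ gives $eB=aBx_1+bCx_2$. The left side of (2.6), evaluated at $\chi$, is therefore $bCx_2(x_2-x_1)$. If $x_2=0$, then $\chi=0$, so $\nu=0$ and $\varphi=0$.

If $x_2>0$, we get $x_2>x_1$. The determinant of the form $L$ in the basis $u,\chi$ of their span is
$$(aB+bC)eBx_1-e^2B^2=-eB\,bC\,(x_2-x_1).$$
Since $\langle Lu,u\rangle<0$, this proves (ii).

If $\nu>0$, the determinant is negative, so the span contains a vector $\chi_+$ with $\langle L\chi_+,\chi_+\rangle>0$. This vector is $L$-orthogonal to the codimension-two subspace $\{u^{q-1},u^{p-1}\}^\perp$ of $H^1_{\rm rad}$, on which $L$ is positive by (2.6). This proves (i).

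Finally, pair $L\varphi=-\nu u$ with $x\cdot\nabla u+\frac N2u$, which is orthogonal to $u$. This gives
$$(2-\alpha)\langle u^{q-1},\varphi\rangle=b\langle u^{p-1},\varphi\rangle+2\omega\langle u,\varphi\rangle.\tag{2.7}$$
Pairing with $u$ gives $\nu M=a\langle u^{q-1},\varphi\rangle+b\langle u^{p-1},\varphi\rangle$, and (iii) follows. ∎

## 3. All positive solutions lie on one curve

Set
$$\sigma=\frac{\kappa}{1-\kappa},\qquad\ell=\frac{\alpha}{2-\alpha},\qquad h(c)=(1-\kappa)^{1+\ell}c^{\sigma\ell},\qquad R(v)=\frac{A}{\|v\|_p^2}.$$
For $0\le k<\mathcal S$ define
$$J_k(v)=\big(A-k\|v\|_p^2\big)M^\sigma B^{-2/\alpha},\qquad g(k)=\inf_{v\in H^1\setminus\{0\}}J_k(v).$$
The functional $J_k$ is invariant under dilations and under multiplication by constants. The function $g$ is concave and nonincreasing, and
$$g(k)\ge g(0)(1-k/\mathcal S),\qquad g(0)=C_{N,q}^{-2q/\alpha}.\tag{3.1}$$

Let $v\ne0$ be any solution of (1.2). By (2.1), it is a critical point of $J_k$ with $k=k(v)$. Put $G(v)=J_{k(v)}(v)$. Again by (2.1),
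$$G(v)=(1-\kappa)(\kappa/\omega)^\sigma B^{2/N},\qquad A-C=h(M)\,G(v)^{-\ell},\tag{3.2}$$
$$E(v)=\frac{k(v)^{N/2}}N-\frac{h(M)}{2\ell}G(v)^{-\ell}.\tag{3.3}$$

**Proposition 3.1.** *For each $k\in(0,\mathcal S)$ there is exactly one positive radial solution $(u_k,\omega_k)$ with $k(u_k)=k$. These are all the positive radial solutions. The map $k\mapsto(u_k,\omega_k)\in H^1\times\mathbb R$ is $C^1$, and $G(u_k)=g(k)$.*

*Proof. Existence.* By rearrangement and scaling, $J_k$ has a nonnegative radial minimizing sequence with $M=B=1$. It is bounded because $k<\mathcal S$. A subsequence $v_n$ converges to some $v$ weakly, almost everywhere, and strongly in $L^q$.

The Brezis–Lieb lemma gives $\|v_n\|_p^2\le\|v\|_p^2+\|v_n-v\|_p^2+o(1)$. With the Sobolev inequality for $v_n-v$, this shows that $A-k\|\cdot\|_p^2$ is lower semicontinuous along the sequence. So $v$ is a minimizer, and
$$-\Delta v+\lambda_1v=\lambda_2v^{q-1}+k\|v\|_p^{-b}v^{p-1}\qquad\text{with }\lambda_1,\lambda_2>0.$$
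Multiply $v$ by a constant so that $\|v\|_p^b=k$. Then use the scaling $\lambda^{m/2}v(\lambda\cdot)$ to make $\lambda_2=1$. The result is a positive solution with $k(v)=k$ and $G(v)=g(k)$.

*Local continuation.* Consider the $C^1$ map $(u,\omega)\mapsto(-\Delta u+\omega u-f(u_+),\,k(u))$ from $(H^1_{\rm rad}\setminus\{0\})\times(0,\infty)$ to $H^{-1}_{\rm rad}\times\mathbb R$. At a positive solution its derivative is Fredholm of index zero, and it is injective by Lemma 2.4. So the positive radial solutions locally form a $C^1$ curve parametrized by $k$. Since they are critical points of $J_k$, along any such curve
$$\frac d{dk}\log G=-\frac1{R-k}\in\Big[-\frac1{\mathcal S-k},0\Big).\tag{3.4}$$

*Continuation to $k=0$.* The function $w=\omega^{-1/a}u(\cdot/\sqrt\omega)$ solves
$$-\Delta w+w=w^{q-1}+\tau w^{p-1},\qquad\tau=\omega^{b/a-1},\qquad k=\tau\|w\|_p^b.\tag{3.5}$$
By (3.2), $G(u)$ is a fixed multiple of $B(w)^{2/N}$. So (3.4) bounds $B(w)$ above and below as $k$ decreases along a curve. The identity $\|w\|_{H^1}^2=B(w)+k\|w\|_p^2$ then bounds $w$ in $H^1$. By Hölder's inequality $\|w\|_p$ is bounded below, so $\tau$ is bounded.

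Any sequence on this part of the curve therefore has a subsequence $(w_n,\tau_n)$ converging weakly, with $w_n$ converging in $L^q$, to a positive solution $(w,\tau)$ with $\tau\ge0$. By the Brezis–Lieb lemma,
$$\|w_n-w\|_{H^1}^2=\tau_n\|w_n-w\|_p^p+o(1)\le k_n\|w_n-w\|_p^2+o(1).$$
Since $\sup k_n<\mathcal S$, the convergence is strong. Hence every curve continues down to $k=0$, where $\tau=0$.

For $\tau=0$, the equation in (3.5) has a unique positive radial solution, and its linearization has trivial radial kernel [K]. By the inverse function theorem in the variables $(w,\tau)$, any two curves coincide for small $k$. The set where they coincide is open and closed, so they coincide throughout. With Lemma 2.2(iii), this proves the proposition. ∎

Since $\|u_k\|_p^2=k^{m/2}$, formula (3.2) gives
$$h(M(u_k))=k^{m/2}\big(R(u_k)-k\big)g(k)^\ell.\tag{3.6}$$

**Lemma 3.2 (reverse Sobolev inequality).** *Let $R_0$ be the value of $R$ on Gaussians. Then $\mathcal S<R(u_k)\le R_0<2^{2/N}\mathcal S$.*

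*Proof.* The function $u=u_k$ decays exponentially, so it is not a Sobolev optimizer. Thus $R(u)>\mathcal S$.

Let $\mathcal G$ be the centered Gaussian with the same $L^2$ and $L^q$ norms as $u$. Since $\theta\le2$, the function $\log(u/\mathcal G)$ is convex in $r^2$. It tends to $+\infty$, so $\{r:u<\mathcal G\}$ is a nonempty interval with endpoints $0\le r_1<r_2<\infty$.

Put $s_i=\mathcal G(r_i)$. Choose $\Psi(s)=s^p-\lambda_1s^q-\lambda_2s^2$ with $\Psi'(s_1)=\Psi'(s_2)=0$. As $\Psi'(s)/s$ is strictly convex in $s^a$, $\Psi$ decreases on $[s_2,s_1]$ and increases on $[0,s_2]$ and on $[s_1,\infty)$. Moreover:

- $u\ge\mathcal G\ge s_1$ for $r<r_1$;
- $s_2\le u\le\mathcal G\le s_1$ for $r_1<r<r_2$;
- $\mathcal G\le u\le s_2$ for $r>r_2$.

So $\Psi(u)\ge\Psi(\mathcal G)$ everywhere, and integration gives $\|u\|_p\ge\|\mathcal G\|_p$. The inequality $J_k(u)\le J_k(\mathcal G)$ reads $(R(u)-k)\|u\|_p^2\le(R_0-k)\|\mathcal G\|_p^2$. Hence $R(u)\le R_0$.

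Finally, $R_0=\frac{\pi N}2(N/m)^{m/2}$ and $\mathcal S=\pi Nm\,(\Gamma(N/2)/\Gamma(N))^{2/N}$. The remainder in Stirling's formula is decreasing, so $\Gamma(N)/\Gamma(N/2)<2^{-1/2}(2N/e)^{N/2}$. Thus
$$(R_0/\mathcal S)^{N/2}<2^{-1/2}\exp\Big(\tfrac{N^2}4\log\tfrac Nm-\tfrac N2\Big).$$
The exponent equals $\sum_{i\ge2}(2/N)^{i-2}/i$, so it is at most $\frac94\log3-\frac32<1$. Since $e/\sqrt2<2$, the proof is complete. ∎

**Lemma 3.3.** *$M(u_k)\to0$ as $k\to0$ and as $k\to\mathcal S$.*

*Proof.* By (3.6) and Lemma 3.2, the family $u_k$ is bounded in $H^1$, and $M(u_k)\to0$ as $k\to0$.

Suppose $k_n\to\mathcal S$ and $\inf M(u_{k_n})>0$. By (3.2) and (2.1), $B(u_{k_n})$ and $\omega_{k_n}$ are bounded above and below. So a subsequence converges weakly, and in $L^q$, to a positive solution $u$. By (2.1) and the Brezis–Lieb lemma, both $A(u_{k_n}-u)$ and $C(u_{k_n}-u)$ tend to $d=\mathcal S^{N/2}-C(u)$. Lemma 2.2(iii) gives $0<d<\mathcal S^{N/2}$. This contradicts the Sobolev inequality $\mathcal Sd^{2/p}\le d$. ∎

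## 4. The mass has exactly one critical point

The function $\varphi=\partial_ku_k$ satisfies $L\varphi=-\omega_k'u_k$ and $\langle u_k^{p-1},\varphi\rangle>0$, so Lemma 2.4 applies with $\nu=\omega_k'$.

In this section, fix $k$ with $\frac d{dk}M(u_k)=0$ and write $u=u_k$. Then $\omega_k'>0$, and $\psi=\partial_ku_k/\omega_k'$ satisfies
$$L\psi=-u,\qquad\langle u,\psi\rangle=0.\tag{4.1}$$

**Proposition 4.1.** $\displaystyle T:=\int\big(f''(u)\psi^3-3\psi^2\big)dx>0.$

*Proof.* **Step 1: growth.** Let $\xi=\psi/u$. For every $\delta>0$, the maximum principle gives $|\psi|\lesssim e^{-(\sqrt\omega-\delta)r}$. So $W\xi$ is bounded. Integrating the equation for $\psi$ from infinity gives
$$r^{N-1}u^2\xi'=\int_r^\infty(W\xi-1)u^2s^{N-1}ds.$$
Since $-u'/u\to\sqrt\omega$, it follows that $\xi'$ is bounded. Hence
$$|\psi|\lesssim(1+r)u,\tag{4.2}$$
and the differential equation shows that $\xi$ is tame. Define
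$$\gamma=\frac2{r^Nu^2}\int_0^ru\psi\,s^{N-1}ds,\qquad\text{so that}\qquad2\xi=\dot\gamma+(N-2z)\gamma.\tag{4.3}$$
This function is smooth at the origin. By (4.1), $\int_0^r$ may be replaced by $-\int_r^\infty$. So $\gamma$ is bounded, and it is tame by (4.3).

**Step 2: $\gamma$ is positive and nonincreasing.** Put $\zeta=2\omega\xi+z$ and $P=2V/W$. Then
$$\dot P=2z(b-a)^2u^{a+b}/W^2>0.$$
By (2.4) we have $L(u\zeta)=-2Vu$, and
$$-(\rho\dot\zeta)^{\displaystyle\cdot}=r^2\rho W(\zeta-P),\qquad-(\rho\dot z)^{\displaystyle\cdot}=r^2\rho W(z-P+2\omega/W).\tag{4.4}$$

We first show that $\dot\zeta\le0$. Write $\zeta=\zeta_1-\zeta_2$, where $\dot\zeta_1=(\dot\zeta)_+$ and $\int Wu^2\zeta_1\,dx=0$. Both $\zeta_i$ are nondecreasing, and $\dot\zeta_1\dot\zeta_2=0$. By (2.5) and Chebyshev's inequality for monotone functions,
$$\langle L(u\zeta_1),u\zeta_1\rangle=-\int Wu^2(P+\zeta_2)\zeta_1\,dx\le0.$$
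Also $\langle Lu,u\zeta_1\rangle=0$, so $L\le0$ on the span of $u$ and $u\zeta_1$. Lemma 2.4(i) forces $\zeta_1=0$.

Thus $\beta=-\dot\zeta/\dot z\ge0$. We next show that $\dot\beta\le0$. By (4.4),
$$\Phi:=\frac{\rho\dot z^2\dot\beta}{r^2W}=\rho\dot z\,\big[\zeta-P+\beta(z-P+2\omega/W)\big].$$
This vanishes at $t=\pm\infty$, because $\beta\dot z=-\dot\zeta$ is tame and $a<2$. Differentiating and using (4.4) gives
$$\dot\Phi=\rho\dot z\dot P\,\big[(\Omega-1)\beta-1\big],\qquad\Omega=\frac{(2\omega/W)^{\displaystyle\cdot}}{\dot P}=\frac{\omega(a^2u^{-b}+b^2u^{-a})}{(b-a)^2}.$$
On an open interval where $\Phi>0$, the function $\beta$ is positive and increasing, so $\Omega-1-1/\beta$ is increasing. Lemma 2.1 gives $\dot\beta\le0$.

Now $2\omega\dot\xi=-(1+\beta)\dot z<0$. Together with $\int u^2\xi\,dx=0$, this gives $\gamma>0$. Differentiating (4.3) yields
$$(r^Nu^2\dot\gamma)^{\displaystyle\cdot}=r^Nu^2\dot z\,\big[2\gamma-(1+\beta)/\omega\big].$$
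The bracket increases wherever $\dot\gamma>0$. By Lemma 2.1,
$$\epsilon:=-\dot\gamma\ge0.$$

**Step 3: a path of constant mass.** For $0\le s\le1$ define a radial function $v_s$ by
$$v_s\Big(\frac r{1+s\gamma}\Big)=u(r)\,D^{1/2}(1+s\gamma)^{(N-1)/2},\qquad D=\Big(\partial_r\frac r{1+s\gamma}\Big)^{-1}=\frac{(1+s\gamma)^2}{1+s\gamma+s\epsilon}.$$
Then $M(v_s)=M(u)$, and $\partial_sv_s|_{s=0}=\psi$ by (4.3).

The map $x\mapsto x/(1+s\gamma)$ is a tame diffeomorphism whose differential has a uniformly bounded inverse. So all derivatives of $\log v_s$ in $(s,x)$ grow at most polynomially, and $v_s\lesssim u$. We may therefore expand in $s$ under the integral signs.

Write $v_s=u+s\psi+s^2\psi_2+\cdots$. Constancy of the mass gives $\langle L\psi,\psi_2\rangle=-\langle u,\psi_2\rangle=\frac12\|\psi\|_2^2$. Expanding $E+\frac\omega2M$ at its critical point $u$, and using $\langle L\psi,\psi\rangle=0$, we obtain
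$$E(v_s)=E(u)-\tfrac16Ts^3+O(s^4).\tag{4.5}$$

**Step 4: a second computation of the cubic term.** In this step we omit the factor $|\mathbb S^{N-1}|$ from radial integrals. Let $\phi=r^{(N-1)/2}u$. A change of variables gives
$$A(v_s)=\int_0^\infty\big(D\phi'+\tfrac12D'\phi\big)^2dr+\frac{(N-1)(N-3)}4\int_0^\infty(1+s\gamma)^2\frac{\phi^2}{r^2}\,dr.$$
The last integral is quadratic in $s$. After an integration by parts, the first one equals
$$\int_{\mathbb R}\rho\big(\tfrac14\dot D^2+\tfrac12FD^2\big)dt,\qquad F=-r^2(\log\phi)''=\tfrac{m+1}2+\dot z-z.$$
Since $D=1+s(\gamma-\epsilon)+s^2\epsilon^2-s^3\epsilon^2(\gamma+\epsilon)+O(s^4)$, the coefficient of $s^3$ in $A(v_s)$ is
$$-\int\rho\,(\epsilon\dot\epsilon^2+\epsilon^2\dot\epsilon+2F\epsilon^3)\,dt.$$

For $j\in\{a,b\}$ put $\alpha_j=Nj/2$, so that $\alpha_a=\alpha$ and $\alpha_b=p$. Then
$$\|v_s\|_{j+2}^{j+2}=\int r^Nu^{j+2}(1+s\gamma)^{\alpha_j}\Big(1+\frac{s\epsilon}{1+s\gamma}\Big)^{-j/2}dt.$$
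The coefficient of $s^3$ in the product of the last two factors is
$$\frac j{12}(\alpha_j-1)(\alpha_j-2)\big(N\gamma^3+(\gamma^3)^{\displaystyle\cdot}\big)+\frac{j(j+2)}8(\alpha_j-2)\gamma\epsilon^2-\frac{j(j+2)(j+4)}{48}\epsilon^3.$$
Integration by parts against $r^Nu^{j+2}$ replaces $N\gamma^3+(\gamma^3)^{\displaystyle\cdot}$ by $(j+2)z\gamma^3$.

We compare with (4.5) and write $(\alpha_j-1)(\alpha_j-2)=(\alpha_j-2)+(\alpha_j-2)^2$. The result is
$$\frac{2T}{|\mathbb S^{N-1}|}=\int r^2\rho\,\Sigma z\gamma^3dt+\int\rho\Big(6\epsilon\dot\epsilon^2+6\epsilon^2\dot\epsilon+12F\epsilon^3+r^2\sum_{j\in\{a,b\}}ju^jH_j\Big)dt,\tag{4.6}$$
where
$$\Sigma=b^2u^b-a(2-\alpha)u^a,\qquad H_j=(\alpha_j-2)^2z\gamma^3+\tfrac32(\alpha_j-2)\gamma\epsilon^2-(1+\tfrac j4)\epsilon^3.$$

**Step 5: the first integral in (4.6) is nonnegative.** Apply (2.7) to $\psi$, substitute $2r^Nu\psi=(r^Nu^2\gamma)^{\displaystyle\cdot}$, and integrate by parts. This gives $\int r^2\rho\,\Sigma z\gamma\,dt=0$. Since $\Sigma/u^a$ is strictly decreasing, $\Sigma$ changes sign exactly once, from positive to negative, at some $t_1$. By Step 2,
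$$\int r^2\rho\,\Sigma z\gamma^3dt=\int r^2\rho\,\Sigma z\gamma\,\big(\gamma^2-\gamma(t_1)^2\big)dt\ge0.$$

**Step 6: the second integral is positive.** Since $\alpha_b>2$ and $b\le4$, we have $H_b>-2\epsilon^3$. The arithmetic–geometric mean inequality gives
$$(2-\alpha)^2z\gamma^3+\sqrt{\tfrac{2-\alpha}{2z}}\;\epsilon^3\ge\tfrac32(2-\alpha)\gamma\epsilon^2.$$
Also $(2-\alpha)/2=1-Na/4\le(1-a/4)^2$. Hence
$$H_a\ge-2\epsilon^3-(z^{-1/2}-1)_+\epsilon^3.$$
By Lemma 2.2(i) and $q<4$,
$$ar^2u^a(z^{-1/2}-1)_+\le q\theta(\sqrt z-z)_+\le\theta.$$
So the second integral in (4.6) is strictly larger than
$$\mathcal I=\int\rho\,\big[6\epsilon\dot\epsilon^2+6\epsilon^2\dot\epsilon+(12F-2r^2W-\theta)\epsilon^3\big]dt.$$

Put $X=m-2z=\dot\rho/\rho$ and $U=\frac43X-2-2\theta$. Add $0=\int(\rho U\epsilon^3)^{\displaystyle\cdot}dt$ and complete the square:
$$\mathcal I=\int\rho\Big[6\epsilon\Big(\dot\epsilon+\frac{2X-3\theta}6\epsilon\Big)^2+\mathcal R\epsilon^3\Big]dt,$$
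$$\mathcal R=12F-2r^2W-\theta+\dot U+XU-\tfrac16(2X-3\theta)^2.$$
Equation (2.3) is equivalent to $r^2W+\dot\theta=2z(\theta-1)+(2-\theta)(m+\theta)$. Substituting this and $\dot z=z\theta$ gives
$$\mathcal R=6-4z+\tfrac23X^2+\theta\big(\tfrac{16}3z+2m-5\big)+\tfrac12\theta^2.$$
By Lemma 2.2(ii), $2m\theta\ge4m-4z$. Therefore
$$\mathcal R\ge\tfrac23(X+3)^2+\theta\big(\tfrac{16}3z-5\big).$$
This is positive if $z\ge1$. If $z<1$, then $m\ge1$ and $\theta\le2$ give
$$\tfrac23(X+3)^2\ge\tfrac83(2-z)^2\ge\tfrac{32}3(1-z)\ge\tfrac{16}3\theta(1-z),$$
so $\mathcal R\ge\theta/3>0$. Hence $\mathcal I\ge0$ and $T>0$. ∎

We need a second-order expansion of $f$, although $f$ need not be $C^2$ at zero. For complex $\eta$ let $\mathcal N(\eta)=f(u+\eta)-f(u)-Df(u)\eta$, where $Df$ is the real differential. Separating the cases $|\eta|\le u/2$ and $|\eta|>u/2$ gives
$$|\mathcal N(\eta)|\lesssim\sum_{j\in\{a,b\}}\big(u^{j-1}|\eta|^2+\mathbf 1_{j>1}|\eta|^{j+1}\big).\tag{4.7}$$
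By (4.2), $|\psi\mathcal N(\eta)|\lesssim|\eta|^2+|\eta|^p$. So if $\eta=\lambda\psi+o(\lambda)$ in $H^1$ as the real number $\lambda$ tends to $0$, dominated convergence gives
$$\langle\psi,\mathcal N(\eta)\rangle=\tfrac12\lambda^2\int f''(u)\psi^3dx+o(\lambda^2).\tag{4.8}$$

**Proof of (d).** For $k'$ near the critical point $k$, let $\lambda=\omega_{k'}-\omega_k$ and $\eta=u_{k'}-u=\lambda\psi+o(\lambda)$. Then $L\eta+\lambda(u+\eta)=\mathcal N(\eta)$. Pairing with $\psi$ gives $\langle u,\eta\rangle=\lambda\langle\psi,\eta\rangle-\langle\psi,\mathcal N(\eta)\rangle$. By (4.8),
$$M(u_{k'})-M(u)=2\langle u,\eta\rangle+\|\eta\|_2^2=-T\lambda^2+o(\lambda^2).$$

So every critical point of $k\mapsto M(u_k)$ is a strict local maximum. There cannot be two, since a local minimum would lie between them. By Lemma 3.3 there is exactly one, which we call $k^*$. The derivative of the mass is positive on $(0,k^*)$ and negative on $(k^*,\mathcal S)$. With $c^*=M(u_{k^*})$, part (d) follows from Proposition 3.1 and Lemma 3.3. ∎

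For $c\le c^*$, let $k_c^-\le k^*\le k_c^+$ be the solutions of $M(u_k)=c$. We define $Q_c=u_{k_c^-}$.

## 5. Identification of the ground states

**Proof of (a).** Fix $c\le c^*$ and let
$$e_c(k)=\frac{k^{N/2}}N-\frac{h(c)}{2\ell}g(k)^{-\ell}.$$
By (3.3), $E(u_{k_c^\pm})=e_c(k_c^\pm)$. By (3.4) and (3.6),
$$e_c'(k)=\tfrac12k^{m/2}\Big(1-\frac{h(c)}{h(M(u_k))}\Big).$$
Hence $E(Q_c)=\min_{(0,k^*]}e_c$, and $E(u_{k_c^+})>E(Q_c)$ if $c<c^*$.

Now let $v\in S(c)$ be a solution that is not a complex multiple of a positive function. We assume $E(v)\le E(Q_c)$ and derive a contradiction.

*Splitting into nodal sets.* The kernel of $H_v=-\Delta+\omega-|v|^a-|v|^b$ contains $\operatorname{Re}v$ and $\operatorname{Im}v$. It must contain a real sign-changing function $\varphi$. Otherwise each nonzero real element would have a strict sign, by the strong maximum principle, and the kernel would be spanned by one positive function.

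Let $\varphi_1,\varphi_2$ be the positive and negative parts of $\varphi$. Let $B_i$ and $k_i^{N/2}$ be the integrals of $|v|^q$ and $|v|^p$ over $\{\varphi_i>0\}$. Testing $H_v\varphi=0$ with $\varphi_i$ and using Hölder's inequality gives
$$A(\varphi_i)-k_i\|\varphi_i\|_p^2+\omega M(\varphi_i)\le B_i^{a/q}\|\varphi_i\|_q^2.$$
In particular $k_i>0$. If $k_i<\mathcal S$, the left side is at least
$$\Big(\frac{A(\varphi_i)-k_i\|\varphi_i\|_p^2}{1-\kappa}\Big)^{1-\kappa}\Big(\frac{\omega M(\varphi_i)}\kappa\Big)^\kappa.$$
Raising to the power $1/(1-\kappa)$ gives $g(k_i)\le(1-\kappa)(\kappa/\omega)^\sigma B_i^{2/N}$. Set $g=0$ on $[\mathcal S,\infty)$. Then (3.2) yields
$$k_1^{N/2}+k_2^{N/2}\le k(v)^{N/2},\qquad g(k_1)^{N/2}+g(k_2)^{N/2}\le G(v)^{N/2}.\tag{5.1}$$

If some $k_i\le k^*$, then (3.3) and (5.1) give $E(v)>e_c(k_i)\ge E(Q_c)$, contrary to assumption. So $k_1,k_2>k^*$. Put
$$g^*=g(k^*),\qquad R^*=R(u_{k^*}),\qquad x=k(v)/k^*>1,\qquad y=G(v)/g^*>0.$$
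Since $g$ is concave and positive on $[0,\mathcal S)$, we have $k_i+(\mathcal S-k^*)g(k_i)/g^*\ge\mathcal S$ for $i=1,2$. Minkowski's inequality with exponent $N/2$ and (5.1) give
$$k^*x+(\mathcal S-k^*)y\ge2^{2/N}\mathcal S.\tag{5.2}$$

*An opposite bound.* Let $d=(k^*)^{N/2}(g^*)^\ell/h(c)$. Since $c\le c^*$, (3.6) gives $d\ge k^*/(R^*-k^*)$. By (3.3), the inequality $E(v)\le e_c(k^*)$ reads
$$d\int_1^xs^{m/2}ds\le\int_y^1s^{-\ell-1}ds,$$
so $y<1$. By (3.2), the inequality $g^*\le J_{k^*}(v)$ reads
$$1-y\le d(x-1)x^{m/2}y^{\ell+1}.$$
Set $\Theta=\frac{1-y}{d(x-1)}$, $x_s=1+s(x-1)$ and $y_s=1-s(1-y)$. The two inequalities become
$$\int_0^1x_s^{m/2}ds\le\Theta\int_0^1y_s^{-\ell-1}ds,\qquad\Theta\le x^{m/2}y^{\ell+1}.$$

The function $s\mapsto x_s^{m/2}y_s^{\ell+1}$ is log-concave. It equals $1$ at $s=0$ and is at least $\Theta$ at $s=1$. If $\Theta<1$, it would exceed $\Theta$ on $[0,1)$, contradicting the first inequality. So $\Theta\ge1$, which gives $k^*(x-1)\le(R^*-k^*)(1-y)$. By Lemma 3.2,
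$$k^*x+(\mathcal S-k^*)y\le(1-y)R^*+y\,\mathcal S<2^{2/N}\mathcal S.$$
This contradicts (5.2). ∎

## 6. Stability and local minimizers

Let $u=Q_c=u_k$ with $c\le c^*$, and let $I=E+\frac\omega2M$. This functional is $C^2$ on $H^1$. For $\eta=\eta_1+i\eta_2$,
$$I''(u)[\eta,\eta]=\langle L\eta_1,\eta_1\rangle+\langle L_-\eta_2,\eta_2\rangle,\qquad L_-=-\Delta+\omega-V.$$

Since $u>0$ and $u'<0$, the usual Perron–Frobenius argument in each spherical harmonic sector gives two facts. First, $L_-\ge0$ with kernel $\mathbb Ru$. Second, on the orthogonal complement of the radial functions, $L\ge0$ with kernel spanned by the $\partial_ju$.

For the radial sector, Lemma 2.4(iii) gives $\omega_k'>0$. Let $\psi=\partial_ku_k/\omega_k'$. Then $L\psi=-u$, so $\psi$ is $L$-orthogonal to $u^\perp$, and $\langle L\psi,\psi\rangle=-\langle u,\psi\rangle\le0$. Lemma 2.4(i) therefore implies
$$\langle L\varphi,\varphi\rangle>0\quad\text{for all }\varphi\in H^1_{\rm rad}\setminus\mathbb R\psi\text{ with }\langle u,\varphi\rangle=0.\tag{6.1}$$
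The potentials in $L$ and $L_-$ are form-compact. So positive definiteness on a closed subspace implies $H^1$-coercivity there.

**Proof of (b).** For $c<c^*$ we have $\langle u,\psi\rangle>0$. Hence $I''(u)$ is nonnegative on $\{\langle u,\eta\rangle=0\}$, and vanishes there only on the span of $iu,\partial_1u,\dots,\partial_Nu$.

Let $d(v)=\operatorname{dist}_{H^1}(v,\mathcal O_c)$ be small. After a phase shift and a translation, $v=u+\eta$ with $\|\eta\|_{H^1}=d(v)$, and $\eta$ is $H^1$-orthogonal to that span. Also $2\langle u,\eta\rangle=M(v)-c-\|\eta\|_2^2$. Taylor's formula and coercivity give, for a large constant $K_1$,
$$d(v)^2\lesssim I(v)-I(u)+K_1(M(v)-c)^2\lesssim d(v)^2.\tag{6.2}$$

We use the following result from [JJLV, Proposition 3.3 and Theorem 4.4]. If $\mathcal K\subset H^1\setminus\{0\}$ is compact up to translations, there are $\delta_0,T_0>0$ such that every datum within $\delta_0$ of $\mathcal K$ has a unique solution on $[0,T_0]$ in the Strichartz class. This solution is continuous in $H^1$ and conserves $E$ and $M$.

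The middle term of (6.2) is thus conserved. By continuity, $d(v(t))\le Kd(v(0))$ on the whole lifespan if $d(v(0))$ is small. The quoted result with $\mathcal K=\mathcal O_c$ then extends the solution indefinitely. Negative times follow by complex conjugation. ∎

**Proof of (e).** By (6.2), the elements of $\mathcal O_c$ are local minimizers when $c<c^*$.

Conversely, let $v$ be a local minimizer on $S(c)$, for any $c>0$. It solves (1.2), and the Hessian of $E+\frac\omega2M$ at $v$ is nonnegative on the real hyperplane $v^\perp$. This Hessian is bounded above by the form of $H_v$. Since $H_v$ is complex linear, a negative direction for $H_v$ would give a negative real plane, which must meet $v^\perp$. So $H_v\ge0$, and $v$ is a multiple of the positive first eigenfunction of $H_v$.

Thus, up to symmetries, $v=u_k$ with $L\ge0$ on $u_k^\perp$. Lemma 2.4(ii) gives $\omega_k'\ge0$.

Suppose $k>k^*$. Then $\varphi=\partial_ku_k$ satisfies $\langle u_k,\varphi\rangle<0$ and $\langle L\varphi,\varphi\rangle\ge0$, and it is $L$-orthogonal to $u_k^\perp$. So $L\ge0$, contradicting $\langle Lu_k,u_k\rangle<0$. The case $k=k^*$ is excluded by (4.5). Hence $k<k^*$. ∎

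**Remark 6.1.** The second derivative of $s\mapsto E(s^{N/2}u_k(s\,\cdot))$ at $s=1$ is $(2-\alpha)(1-\kappa)B-bC$. It is positive at $k^*$, by (6.1) applied to $x\cdot\nabla u+\frac N2u$. It is negative near $k=\mathcal S$, where $B\to0$ by Lemma 3.3. So it vanishes at some $k>k^*$. The Pohozaev manifold therefore already has a degenerate point at a mass strictly below $c^*$.

## 7. Instability at the threshold

**Proof of (c).** Let $u=Q_{c^*}$, and take $\psi$, $T$ and $v_s$ from Section 4. As $s\downarrow0$, the radial functions $v_s\in S(c^*)$ tend to $u$ in $H^1$. By (4.5), $\delta_s:=E(u)-E(v_s)>0$ for small $s>0$.

Fix a small $\varepsilon_0>0$, independent of $s$. Suppose the solution $v(t)$ with datum $v_s$ exists and stays within $\varepsilon_0$ of $\mathcal O_{c^*}$ for all $t\ge0$. Below, $o(\cdot)$ refers to $\varepsilon_0\to0$, uniformly in $s$ and $t$.

By uniqueness, $v(t)$ is radial. A radial function close to $e^{i\vartheta}u(\cdot-y)$ is equally close to $e^{i\vartheta}u(\cdot+y)$, so $y$ must be small. Hence $\vartheta(t)=\arg\int uv(t)\,dx$ can be chosen $C^1$, and
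$$e^{-i\vartheta}v=u+\eta,\qquad\eta=\eta_1+i\eta_2,\qquad\|\eta\|_{H^1}=o(1).$$
Write $\eta=\lambda\psi+w$ with $\lambda\in\mathbb R$ and $\langle\psi,w\rangle=0$. The choice of phase and conservation of mass give
$$\langle u,\eta_2\rangle=0,\qquad\langle u,w\rangle=\langle u,\eta_1\rangle=-\tfrac12\|\eta\|_2^2.\tag{7.1}$$

We have $I'(u+\lambda\psi)=-\lambda u-\mathcal N(\lambda\psi)$, and $\|\mathcal N(\lambda\psi)\|_2\lesssim\lambda^2$ by (4.2) and (4.7). In particular $I(u+\lambda\psi)=I(u)+O(|\lambda|^3)$. Expanding in $w$, with all norms taken in $H^1$,
$$-\delta_s=I(u+\eta)-I(u)=\tfrac12I''(u)[w,w]+o(\|w\|^2)+O\big(|\lambda|^3+|\lambda|\|\eta\|^2+\lambda^2\|w\|\big).$$
By (6.1) and (7.1), $\|w\|^2\lesssim I''(u)[w,w]+O(\|\eta\|^4)$. It follows that
$$\delta_s+\|w\|^2\lesssim|\lambda|^3.\tag{7.2}$$
In particular $\eta=\lambda\psi+o(\lambda)$.

The real part of the equation for $\eta$ is
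$$-\partial_t\eta_2=(\vartheta'-\omega)(u+\eta_1)+L\eta_1-\operatorname{Re}\mathcal N(\eta).$$
Pairing with $u$ gives $\vartheta'-\omega=\lambda+o(\lambda)$. Pairing with $\psi$, and using (4.1), (4.8) and (7.1), gives
$$\frac d{dt}\langle\psi,\eta_2\rangle=-\tfrac32\lambda^2\|\psi\|_2^2+\tfrac12\lambda^2\int f''(u)\psi^3dx+o(\lambda^2)=\big(\tfrac12T+o(1)\big)\lambda^2.$$
By Proposition 4.1 and (7.2), the right side is at least a positive multiple of $\delta_s^{2/3}$ for all $t\ge0$. But $\langle\psi,\eta_2\rangle$ is bounded, a contradiction. ∎

## 8. The size of the threshold

**Proof of (f).** By (3.1), (3.4) and Lemma 3.2,
$$g(0)(1-k/\mathcal S)\le g(k)\le g(0)(1-k/R_0).$$
Let $\Lambda=g(0)^\ell\,\mathcal S^{N/2}\max_{0\le x\le1}x^{m/2}(1-x)^{1+\ell}$. Maximizing (3.6) over $k$ and using Lemma 3.2 again gives
$$\Lambda<h(c^*)\le(R_0/\mathcal S)^{N/2}\Lambda<2\Lambda.$$

The substitution $x=\frac2p\mathcal S^{-p/2}\varrho^{2/m}$ turns (1.3) into
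$$(2/q)^{1+\ell}c_0^{\sigma\ell}=(N/m)^{m/2}\Lambda.$$
Since $h(c)=(\alpha/q)^{1+\ell}c^{\sigma\ell}$, this says that $\Lambda=K_0h(c_0)$. As $\sigma\ell=(q-\alpha)/(2-\alpha)$, we obtain the two bounds on $c^*/c_0$. Finally,
$$K_0=\frac{(1+1/\ell)^{1+\ell}}{(1+2/m)^{m/2}}>1,$$
because the numerator exceeds $e$ and the denominator is less than $e$. ∎

## References

[BL] H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976).

[CP] A. Comech, D. Pelinovsky, *Purely nonlinear instability of standing waves with minimal energy*, Comm. Pure Appl. Math. 56 (2003).

[FL] R. L. Frank, E. Lenzmann, *Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$*, Acta Math. 210 (2013).

[GNN] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981).

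[GSS] M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry I*, J. Funct. Anal. 74 (1987).

[JJLV] L. Jeanjean, J. Jendrej, T. T. Le, N. Visciglia, *Orbital stability of ground states for a Sobolev critical Schrödinger equation*, arXiv:2008.12084.

[JL] L. Jeanjean, T. T. Le, *Multiple normalized solutions for a Sobolev critical Schrödinger equation*, arXiv:2011.02945.

[K] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).

[KOPV] R. Killip, T. Oh, O. Pocovnicu, M. Vişan, *Solitons and scattering for the cubic-quintic nonlinear Schrödinger equation on $\mathbb R^3$*, arXiv:1409.6734.

[Li] X. Li, *Studies of normalized solutions to Schrödinger equations with Sobolev critical exponent and combined nonlinearities*, arXiv:2104.12997.

[Lu] H. Luo, *Uniqueness of positive normalized solutions for the double-power nonlinear Schrödinger equation in $\mathbb R^3$*, arXiv:2611.38524.

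[LW] T. Liu, Y. Wu, *Extremal values of $L^2$-Pohozaev manifolds and their applications*, arXiv:2412.00633.

[O] M. Ohta, *Instability of bound states for abstract nonlinear Schrödinger equations*, J. Funct. Anal. 261 (2011).

[S] N. Soave, *Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case*, arXiv:1901.02003.

[SZ] L. Song, W. Zou, *Uniqueness of positive solutions of double-power nonlinear stationary Schrödinger equations: the fixed frequency case and the fixed mass case*, arXiv:2609.15882.

[W] M. I. Weinstein, *Lyapunov stability of ground states of nonlinear dispersive evolution equations*, Comm. Pure Appl. Math. 39 (1986).

[WW1] J. Wei, Y. Wu, *Normalized solutions for Schrödinger equations with critical Sobolev exponent and mixed nonlinearities*, arXiv:2102.04030.

[WW2] J. Wei, Y. Wu, *On some nonlinear Schrödinger equations in $\mathbb R^N$*, arXiv:2112.04746.
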